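# A Poisson Law for the Guesswork of Optimal Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

A decoder that lists the codewords from most to least likely finds the transmitted one after a random number of guesses. We determine the smallest tail that this guesswork can have, over all codes, up to a factor $1+o(1)$. The channel is additive, and its alphabet is the circle or a cyclic group whose size grows arbitrarily slowly. The log-density of the noise must have a bounded Hessian. Its memory is otherwise arbitrary, and neither stationarity nor mixing is assumed.

Above the critical rate, the optimal error probability for each list size is a Poisson transform of the guesswork of the noise. Random codes therefore attain the optimum with the exact constant. We also show that a code which is asymptotically optimal for ordinary decoding is asymptotically optimal for every list size and every noisier tilt of the noise.

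For hidden Markov noise we obtain the optimal error probability in closed form, and the logarithm of the optimal code size to within $o(1)$ nats. Given an error, the number of wrong guesses has the same limiting distribution for all optimal codes. This distribution depends only on the order of the tilt.

## I. Introduction

### A. Motivation

Guesswork was introduced by Massey [2]. Arıkan [3] found the exponents of its moments, and Christiansen and Duffy [4] proved a large deviation principle for it. Beirami, Calderbank, Christiansen, Duffy and Médard [1] went beyond exponents, using the tilt to approximate the guesswork of a memoryless source. They proposed extending the method to hidden Markov sources and pointed to decoding errors as an application.

Decoding involves two guessing problems. One is to guess the noise, as in the decoder of Duffy, Li and Médard [5]. The other is to guess the message. The tail of the second guesswork is the error probability of list decoding. It is the harder quantity, because it depends on the code and must be minimized over all codes.

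The optimal error exponent at high rates is classical [8]. For symmetric memoryless channels and the Gaussian channel, the optimal error probability is known up to a constant factor [6], [7], [9]. Exact constants are known for random codes [10].

A similar gap remains when the error probability is fixed. The normal approximation [11] was refined by Moulin [12] to within a few nats. For the Gaussian channel, Taricco [13] recently narrowed the gap to Euler's constant, and reports a draft that gains a further 0.0529 nats for equal-energy codes. List decoding at fixed error probability is studied in [14]. For additive noise with memory, exponents and finite-length bounds appear in [15], [16].

The remaining gap has a simple description. The sphere-packing bound allows the likely regions around the codewords to tile the output space. For a random code, the number of regions that cover a given point is Poisson. We show that for smooth noise no code covers the space more evenly than a random one. To our knowledge, this gives the first exact asymptotics of optimal codes for a general class of channels with memory.

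### B. Problem setup, definitions, and notation

The alphabet $\mathcal X$ is the circle $\mathbb R/\mathbb Z$, in which case we write $q=\infty$, or its subgroup with $q$ elements. Let $m$ be the uniform probability measure on $\mathcal X^n$. The noise $Z\in\mathcal X^n$ has density $\mu$ with respect to $m$. Logarithms are natural, and $a_n\sim b_n$ means $a_n/b_n\to1$.

**Definition 1 (smoothness).** A function on $\mathcal X^n$ is *$K$-smooth* if it is the restriction of a $\mathbb Z^n$-periodic $C^2$ function on $\mathbb R^n$ whose Hessian has operator norm at most $K$. Derivatives refer to a fixed such extension. The noise is $K$-smooth if $\log\mu$ is.

With $K$ independent of $n$, this covers Markov chains and Markov random fields with uniformly $C^2$ interactions on graphs of bounded degree, at any fixed temperature. It also covers hidden Markov noise, as shown in Section V.

**Definition 2 (tilt [1]).** For $\alpha>0$, let $T(\mu,\alpha)=\mu^\alpha/\int\mu^\alpha\,dm$.

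**Definition 3 (normalized guesswork of the noise).** With $\Theta$ uniform on $[0,1]$ and independent of $Z$, let
$$U=m\{\mu>\mu(Z)\}+\Theta\, m\{\mu=\mu(Z)\}.$$
For finite $q$, the variable $\lceil q^nU\rceil$ has the law of the usual guesswork of $Z$.

**Definition 4 (guesswork of a code).** A code is a family $\mathcal C=(x_1,\dots,x_M)$ in $\mathcal X^n$. A uniform message $W$ is sent and $y=x_W+Z$ is received. Let $G_{\mathcal C}$ be the position of $W$ when the messages $a$ are sorted by decreasing $\mu(y-x_a)$, with ties broken by index. Put
$$P_L(\mathcal C,\mu)=\mathbb P\{G_{\mathcal C}>L\},\qquad P_L^*(M,\mu)=\inf_{\mathcal C}P_L(\mathcal C,\mu).$$
Thus $P_L^*$ is the least error probability with list size $L$.

### C. The Poisson transform of guesswork

For a Poisson variable $\mathsf N_\lambda$ of mean $\lambda$, write
$$\psi_L(\lambda)=\mathbb P\{\mathsf N_\lambda\ge L\},\qquad \Phi_L(\lambda)=\mathbb E(\mathsf N_\lambda-L)^+=\int_0^\lambda\psi_L,\qquad \theta_L(\lambda)=\mathbb E\min(\mathsf N_\lambda,L).$$
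The function $\psi_L$ is the distribution function of the Gamma$(L)$ law. The function $\theta_L(\lambda)=\lambda-\Phi_L(\lambda)$ is increasing and concave.

**Definition 5 (Poisson transform).** Let $\pi_L(M,\mu)=\mathbb E\,\psi_L(MU)$.

In this notation the sphere-packing bound reads $P_L^*\ge\mathbb P\{MU>L\}$. We will replace its right side by $\pi_L$.

**Definition 6 (admissible and supercritical sequences).** A sequence of triples $(q,\mu,M)$, indexed by $n\to\infty$, is *admissible* if $q\to\infty$, $\mu$ is $K$-smooth and $M\ge e^{cn}$, for fixed $K,c>0$. The value $q=\infty$ is allowed. The sequence is *$L$-supercritical* if
$$\omega_L(\delta):=\limsup_{n\to\infty}\frac{\mathbb E[\psi_L(MU);\,MU<\delta]}{\pi_L(M,\mu)}\longrightarrow0\quad\text{as }\delta\downarrow0 .$$

The last condition expresses, without reference to stationarity, that the rate exceeds the critical rate for list size $L$. Section V verifies it for hidden Markov noise at every rate between that critical rate and capacity.

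### D. Organization and contribution

Section II collects three lemmas. Section III proves that rare level sets of smooth functions overlap at least as much as independent sets do (Theorem 1).

Section IV contains the main results. Theorem 2 gives $P_L^*\sim\pi_L$ along every admissible $L$-supercritical sequence. Theorem 3 shows that optimality for $L=1$ implies optimality for every $L$ and every tilt $T(\mu,\beta)$ with $\beta\le1$.

Section V evaluates the constants for hidden Markov noise (Theorem 4).

The proof of Theorem 1 perturbs the received word without changing its law. Deriving Poisson statistics from such an invariance is an idea of Liggett [19], used for extreme values by Ruzmaikina and Aizenman [20] and by Biskup and Louidor [21]. Their particles move independently, whereas the correlations between our codewords are arbitrary. The key step here is Lemma 4, which shows that negative correlations disappear among the codewords that matter. Slepian's comparison [22] then disposes of the positive ones.

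Gaussian inequalities were used for related extremal problems by Hoehner and Kur [17], for antipodal coverings of the sphere, and by Mulgund [18], for the weak simplex conjecture.

## II. Properties of Small Perturbations

Fix $\tau>0$. Let $\xi\in\mathbb R^n$ have independent symmetric coordinates of variance $\tau/n$, chosen as follows.

- If $q=\infty$, they are Gaussian.
- If $q<\infty$, each is $1/q$ times the difference of two independent Poisson variables of mean $q^2\tau/(2n)$.

Let $Y$ have law $m$ and be independent of $\xi$. Then $Y'=Y+\xi$, taken modulo 1, also has law $m$ and is independent of $\xi$.

**Lemma 1.** *There is an absolute constant $c_0>0$ such that every measurable $A\subseteq\mathcal X^n$ satisfies*
$$\mathbb E\big[\mathbb P\{Y'\in A\mid Y\}^2\big]\le m(A)^{1+\tanh(c_0\tau/n)} .$$

*Proof.* Simple random walk on the $q$-cycle has logarithmic Sobolev constant of order $q^{-2}$ [24]. Our walk jumps at rate $q^2$, so its constant is bounded below uniformly in $q$. Letting $q\to\infty$ gives the same bound for Brownian motion on the circle.

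The inequality tensorizes and implies hypercontractivity [24], [25]. Hence the product semigroup at time $t$ is a contraction from $L^p$ to $L^2$ for $p=1+e^{-2c_0t}$. Apply this to $\mathbf 1_A$ with $t=\tau/n$. ∎

For a $K$-smooth function $h_a$, write $v_a=\nabla h_a/\sqrt n$. By periodicity, $\partial_ih_a$ vanishes somewhere on every unit segment in direction $i$. Therefore $|\partial_ih_a|\le K$, and
$$|v_a|\le K,\qquad |v_a(y+\xi)-v_a(y)|\le K|\xi|/\sqrt n. \tag{1}$$

**Lemma 2.** *Fix $K$, $\tau$ and $k$, and let $n,q\to\infty$. There is a sequence $\varepsilon_n\to0$ with the following property. For every $y$ and every family of at most $k$ $K$-smooth functions, the vector $(h_a(y+\xi))_a$ can be coupled with a Gaussian vector $(\zeta_a)_a$ so that*
$$\operatorname{Cov}(\zeta_a,\zeta_b)=\tau\langle v_a(y),v_b(y)\rangle,\qquad \mathbb P\Big\{\max_a|h_a(y+\xi)-\zeta_a|>\varepsilon_n\Big\}\le\varepsilon_n .$$
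*Moreover, $\mathbb E(h_a(y+\xi)-h_a(y))^2$ is bounded in terms of $K$ and $\tau$ alone.*

*Proof.* Let $R(\xi)=h_a(y+\xi)-h_a(y)-\nabla h_a(y)\cdot\xi$. Since $\mathbb E|\xi|^2=\tau$, we have $|\mathbb ER|\le K\tau/2$ and $\mathbb E|\nabla R|^2\le K^2\tau$.

For $q=\infty$, the Gaussian Poincaré inequality gives $\operatorname{Var}R\le K^2\tau^2/n$. For $q<\infty$, we have
$$|R(\xi\pm e_i/q)-R(\xi)|\le |\partial_iR(\xi)|/q+K/(2q^2),$$
so the Poincaré inequality for independent Poisson variables gives
$$\operatorname{Var}R\le \frac{2K^2\tau^2}{n}+\frac{K^2\tau}{2q^2}.$$
This proves the last assertion. It also shows that $h_a(y+\xi)$ equals a constant plus $\nabla h_a(y)\cdot\xi$, up to an error that vanishes uniformly in $L^2$.

For $q=\infty$ the linear terms are already Gaussian. For $q<\infty$, fix coefficients $t_a$ and put $w=\sum_at_a\nabla h_a(y)$. The coordinates of $w$ are bounded, so
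$$\log\mathbb Ee^{iw\cdot\xi}=-\frac{q^2\tau}{n}\sum_j\big(1-\cos(w_j/q)\big)=-\frac{\tau|w|^2}{2n}+O(q^{-2}).$$
By (1), the covariance matrices lie in a compact set. The Prokhorov distance from the linear terms to the corresponding Gaussian vector thus tends to zero uniformly. Strassen's theorem provides the coupling. ∎

**Lemma 3.** *Let $(\zeta_a)$ be a finite Gaussian vector with nonnegative covariances, and let $u\in\mathbb R$. Put*
$$N'=\#\{a:\zeta_a>u\},\qquad p_a=\mathbb P\{\zeta_a>u\},\qquad \sigma_1=\sum_ap_a,\qquad\sigma_2=\sum_ap_a^2 .$$
*For $L\ge1$ and $w\in[0,1]$, with $0^0=1$,*
$$\mathbb E\min(N',L)\le\theta_L(\sigma_1)+L\sigma_2, \tag{2}$$
$$\mathbb E(1-w)^{N'}\ge e^{-w\sigma_1}-\sigma_2, \tag{3}$$
$$e^{-(1-w)\sigma_1}\,\mathbb E(1-w)^{N'}\le\mathbb P\{N'=0\}+\sigma_2+\sqrt{\sigma_2}. \tag{4}$$

*Proof.* Let $F$ be convex on the nonnegative integers. Replace some coordinates of $\zeta$ by copies that are independent of each other and of the rest. We claim that $\mathbb EF(N')$ does not increase.

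To see this, take the multilinear extension of $F(\sum_a b_a)$ from $b_a\in\{0,1\}$. Evaluate it at $b_a=\chi(\zeta_a)$, where $\chi$ is a smooth nondecreasing step from 0 to 1. The resulting function of $\zeta$ has nonnegative mixed partial derivatives in distinct coordinates. The replacement preserves means and variances and only lowers covariances. Slepian's interpolation formula [22] shows that it cannot raise the expectation. Letting $\chi$ increase to $\mathbf 1_{(u,\infty)}$ proves the claim.

If all coordinates are replaced, the count is within $\sigma_2$ of $\mathsf N_{\sigma_1}$ in total variation, by Le Cam's inequality [26]. The choices $F(j)=-\min(j,L)$ and $F(j)=(1-w)^j$ give (2) and (3).

For (4), mark each index independently with probability $w$, and replace the unmarked coordinates. With $F(j)=\mathbf 1\{j=0\}$, the claim gives
$$\mathbb P\{N'=0\}\ge\mathbb E\Big[\mathbb P\{\zeta_a\le u\text{ for all marked }a\mid\text{marks}\}\prod_{a\text{ unmarked}}(1-p_a)\Big].$$
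The first factor has mean $\mathbb E(1-w)^{N'}$. The product is within $\sigma_2$ of $\exp(-\sum_{a\text{ unmarked}}p_a)$. The sum in this exponent has mean $(1-w)\sigma_1$ and variance at most $\sigma_2$. This proves (4). ∎

## III. The Poisson Bound

**Theorem 1.** *Let $n,q\to\infty$. For each $n$, let $h_1,\dots,h_M$ be $K$-smooth functions, and put*
$$N(s)=\#\{a:h_a(Y)>-s\},\qquad\lambda_n(s)=\mathbb EN(s).$$
*Assume the following.*

1. *There is a finite nondecreasing function $\lambda$ on $\mathbb R$ such that $\lambda_n\to\lambda$ at its continuity points.*
2. *There is $c>0$ such that, for each $s$, we have $\max_am\{h_a>-s\}\le e^{-cn}$ for all large $n$.*

*Then, at every continuity point $s$ of $\lambda$:*

*(a) $\limsup_n\mathbb E\min(N(s),L)\le\theta_L(\lambda(s))$ for all $L\ge1$.*

*(b) If $\mathbb P\{N(s)=0\}\to e^{-\lambda(s)}$, then $N(s)$ converges in law to $\mathsf N_{\lambda(s)}$.*

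The proof uses the following construction twice.

Fix $\tau$, $s$ and $\varepsilon>0$. Recall that $Y=Y'-\xi$, with $\xi$ independent of $Y'$. By Lemma 2 and Chebyshev's inequality, for $S>s$,
$$\mathbb E\,\#\{a:h_a(Y')>-s,\ h_a(Y)\le-S\}\le \frac{C(K,\tau)\,\lambda_n(s)}{(S-s)^2}.$$
Let $\mathcal A=\{a:h_a(Y)>-S\}$ if this set has at most $k$ elements, and let $\mathcal A=\emptyset$ otherwise. Choosing first $S$ and then $k$ large, independently of $n$, we obtain
$$\mathbb P\{\text{every }a\text{ with }h_a(Y')>-s\text{ lies in }\mathcal A\}\ge1-\varepsilon. \tag{5}$$

Given $Y$, let $(\zeta_a)_{a\in\mathcal A}$ be the Gaussian vector of Lemma 2, and put $p_a(u)=\mathbb P\{\zeta_a>-u\mid Y\}$. For fixed $u''>u$ and large $n$,
$$p_a(u)\le\mathbb P\{h_a(Y')>-u''\mid Y\}+\varepsilon_n .$$
Now use $|\mathcal A|\le k$, Lemma 1 and the two assumptions. For every $u'>u$,
$$\limsup_n\mathbb E\sum_{a\in\mathcal A}p_a(u)\le\lambda(u'),\qquad\limsup_n\mathbb E\sum_{a\in\mathcal A}p_a(u)^2\le\lambda(u')\,e^{-cc_0\tau}. \tag{6}$$

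**Lemma 4 (no obtuse pairs).** *Under the assumptions of Theorem 1, for all $s$ and all $\delta>0$,*
$$\mathbb P\big\{\exists\,a,b:\ h_a(Y)>-s,\ h_b(Y)>-s,\ \langle v_a(Y),v_b(Y)\rangle<-\delta\big\}\to0 .$$

*Proof.* The probability is unchanged if $Y$ is replaced by $Y'$. Suppose that such a pair exists at $Y'$. By (1), (5) and Lemma 2, outside an event of probability $\varepsilon+o(1)$,
$$a,b\in\mathcal A,\qquad\langle v_a(Y),v_b(Y)\rangle<-\delta/2,\qquad\zeta_a>-s-1,\qquad\zeta_b>-s-1. \tag{7}$$
Condition on $Y$ and write $p_a=p_a(s+1)$. For a pair that satisfies the first two conditions in (7), the correlation of $\zeta_a$ and $\zeta_b$ is at most $-r$, where $r=\delta/(2K^2)$.

Let $Q$ be the standard Gaussian tail and fix $x>0$. Suppose that $p_a,p_b\le Q(x)$, so that the standardized thresholds $x_a,x_b$ are at least $x$. Given any value of the first standardized variable above $x_a$, the second has mean at most $-rx$ and variance at most 1. Hence
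$$\mathbb P\{\zeta_a>-s-1,\ \zeta_b>-s-1\mid Y\}\le p_a\,Q(x_b+rx)\le e^{-r^2x^2/2}p_ap_b .$$
Together, such pairs contribute at most
$$\min\Big\{1,\ e^{-r^2x^2/2}\Big(\sum_ap_a\Big)^2\Big\}\le e^{-r^2x^2/4}\sum_ap_a$$
to the conditional probability that (7) holds for some pair.

Every other pair contains an index with $p_a>Q(x)$. The probability that some such index has $\zeta_a>-s-1$ is at most $\sum_ap_a^2/Q(x)$.

By (6), the upper limit of the probability in the lemma is therefore at most
$$\varepsilon+\lambda(s+2)\Big(e^{-r^2x^2/4}+\frac{e^{-cc_0\tau}}{Q(x)}\Big).$$
Let $\varepsilon\to0$, then $\tau\to\infty$, and finally $x\to\infty$. ∎

*Proof of Theorem 1.* Fix $\varepsilon>0$. Choose $\eta>0$ with $\lambda(s+3\eta)\le\lambda(s)+\varepsilon$. Then choose $\tau$ with $\lambda(s+3\eta)e^{-cc_0\tau}\le\varepsilon$, and carry out the construction.

By Lemma 4 at level $S$, there are $\delta_n\to0$ such that, with probability $1-o(1)$, all $a,b\in\mathcal A$ satisfy $\langle v_a(Y),v_b(Y)\rangle\ge-\delta_n$. When this fails, replace $\mathcal A$ by $\emptyset$.

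Add one independent $\mathcal N(0,\tau\delta_n)$ variable to all the $\zeta_a$. Given $Y$, their covariances are now nonnegative. The coupling error still tends to zero, so (6) remains valid.

Put $N'=\#\{a\in\mathcal A:\zeta_a>-s-\eta\}$, and let $\sigma_1,\sigma_2$ be the sums of Lemma 3 conditionally on $Y$. Put $N=\#\{a:h_a(Y')>-s\}$, which has the law of $N(s)$.

Outside an event of probability $\varepsilon+o(1)$, the counts $N$ and $N'$ can differ only if some $h_a(Y')$ lies in $(-s-2\eta,-s]$. That has probability at most $\lambda_n(s+2\eta)-\lambda_n(s)\le\varepsilon+o(1)$. Using (6), and letting $\varepsilon\to0$ slowly with $n$, we can thus arrange that
$$\mathbb P\{N\ne N'\}\to0,\qquad\limsup_n\mathbb E\sigma_1\le\lambda(s),\qquad\mathbb E\sigma_2\to0. \tag{8}$$

Part (a) follows from (2), (8) and the concavity of $\theta_L$.

For (b), write $\lambda=\lambda(s)$. Inequality (3) with $w=1$ gives $\limsup\mathbb Ee^{-\sigma_1}\le e^{-\lambda}$. With (8), this shows that the nonnegative variable
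$$e^{-\sigma_1}-e^{-\lambda}+e^{-\lambda}(\sigma_1-\lambda)$$
has vanishing mean. Hence $\sigma_1\to\lambda$ in probability. Now (3) and (4) give $\mathbb E(1-w)^N\to e^{-w\lambda}$ for every $w\in[0,1]$, which proves (b). ∎

## IV. Guesswork of Optimal Codes

**Theorem 2.** *For all $K,c>0$, $\delta\in(0,1)$ and $L\ge1$, there is $n_0$ with the following property. If $n,q\ge n_0$, the noise is $K$-smooth and $M\ge e^{cn}$, then*
$$(1-\delta)\,\mathbb E[\psi_L(MU);\,MU\ge\delta]\ \le\ P_L^*(M,\mu)\ \le\ (1+\delta)\,\mathbb E\,\psi_L(MU).$$
*In particular, $P_L^*(M,\mu)\sim\pi_L(M,\mu)$ along every admissible $L$-supercritical sequence.*

All positive tilts of a source induce the same guessing order [1], and hence the same decoder. The next theorem shows that optimality of the code also passes along the tilted family.

**Theorem 3.** *Consider an admissible $1$-supercritical sequence, and codes with $P_1(\mathcal C,\mu)\sim P_1^*(M,\mu)$. For every $L\ge1$ and $\beta\in(0,1]$,*
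$$P_L\big(\mathcal C,T(\mu,\beta)\big)\ \sim\ P_L^*\big(M,T(\mu,\beta)\big)\ \sim\ \pi_L\big(M,T(\mu,\beta)\big).$$

Two lemmas reduce these statements to Theorem 1. Given a code and a real number $t$, put
$$h_a(y)=\log\mu(y-x_a)-t .$$
Define $N(s)$ as in Theorem 1, so that $\lambda_n(s)=M\,m\{\log\mu>t-s\}$. Let
$$A_{L,\beta}=\int_{\mathbb R}\mathbb E(N(s)-L)^+e^{-\beta s}\,ds,\qquad B_{L,\beta}=\int_{\mathbb R}\Phi_L(\lambda_n(s))\,e^{-\beta s}\,ds .$$

**Lemma 5.** *With $\kappa_\beta=\beta e^{\beta t}/(M\int\mu^\beta\,dm)$,*
$$P_L(\mathcal C,T(\mu,\beta))=\kappa_\beta A_{L,\beta},\qquad\pi_L(M,T(\mu,\beta))=\kappa_\beta B_{L,\beta}.$$
*For every Borel function $g\ge0$,*
$$\mathbb E\,g(MU)=\kappa_1\int_{\mathbb R}\Big(\int_0^{\lambda_n(s)}g(u)\,du\Big)e^{-s}\,ds. \tag{9}$$

*Proof.* The quantity $MP_L(\mathcal C,\mu)$ is the integral over $y$ of the sum of all but the $L$ largest values $\mu(y-x_a)$. That sum equals
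$$\int_0^\infty\big(\#\{a:\mu(y-x_a)>r\}-L\big)^+dr .$$

If $Z$ is drawn from $m$ instead of $\mu$, then $U$ is uniform, and $\{\mu(Z)>r\}=\{U<m\{\mu>r\}\}$ almost surely. Consequently, under $\mu$,
$$\mathbb E\,g(MU)=\int_0^\infty\!\!\int_0^{m\{\mu>r\}}g(Mu)\,du\,dr .$$
Substitute $r=e^{t-s}$ in both formulas. The same calculation applies to $T(\mu,\beta)$, which has the same level sets. ∎

For the rest of this section, fix $\delta\in(0,1)$ and take
$$t=t(\delta)=\sup\{t':M\,m\{\log\mu>t'\}\ge\delta\}.$$
Then $\lambda_n(s)\ge\delta$ for $s>0$, and $\lambda_n(s)<\delta$ for $s<0$. Superscripts $+$ and $-$ on $A$ and $B$ restrict the integrals to $s>0$ and $s<0$. By (9),
$$\mathbb E[\psi_L(MU);MU\ge\delta]\le\kappa_1B^+_{L,1},\qquad\mathbb E[\psi_L(MU);MU<\delta]\ge\kappa_1B^-_{L,1}. \tag{10}$$
Define
$$d_L(s)=\mathbb E(N(s)-L)^+-\Phi_L(\lambda_n(s))=\theta_L(\lambda_n(s))-\mathbb E\min(N(s),L).$$
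The second expression shows that $|d_L|\le L$.

**Lemma 6.** *Along an admissible sequence, for any codes, any $L\ge1$ and any $\beta\in(0,1]$:*

*(a) $\int_0^\infty\max(-d_L,0)\,e^{-\beta s}\,ds=o(B^+_{L,\beta})$.*

*(b) If $\int_0^\infty|d_1|\,e^{-s}\,ds=o(B_{1,1}^+)$, then $\int_0^\infty|d_L|\,e^{-\beta s}\,ds=o(B^+_{1,1})$.*

*Proof.* It suffices to argue along subsequences. All these integrals are bounded, so there is nothing to prove if the relevant $B^+$ tends to infinity. We may therefore assume that it is bounded. It is also bounded away from zero, since $B^+_{L,\beta}\ge\Phi_L(\delta)/\beta$.

For $s>0$, monotonicity gives $\Phi_L(\lambda_n(s))\le\beta e^{\beta s}B^+_{L,\beta}$. Thus $\lambda_n(s)$ is bounded for every $s$. By Helly's theorem, the first assumption of Theorem 1 holds along a subsequence. The second holds because $m\{h_a>-s\}=\lambda_n(s)/M$.

Theorem 1(a) gives $\liminf d_L(s)\ge0$ for almost every $s$. Dominated convergence proves (a).

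In (b), we have $d_1(s)\to0$ for almost every $s>0$ along a further subsequence. Since $d_1(s)=\mathbb P\{N(s)=0\}-e^{-\lambda_n(s)}$, Theorem 1(b) gives $d_L(s)\to0$ for almost every $s>0$. Dominated convergence applies again. ∎

*Proof of Theorem 2.* Along any admissible sequence, Lemmas 5 and 6(a) give
$$P_L(\mathcal C,\mu)\ge\kappa_1A^+_{L,1}\ge(1-o(1))\,\kappa_1B^+_{L,1}$$
for arbitrary codes. By (10), this proves the lower bound, because a failure for every $n_0$ would produce an admissible sequence contradicting the display.

For the upper bound, draw the codewords independently from $m$ and break ties at random. Given $U=u$, the number of codewords listed before the true one is Binomial$(M-1,u)$. This is stochastically at most a Poisson variable of mean $Mu/(1-u)$.

The function $\psi_L(\lambda)/\lambda^L$ is decreasing. So for $u\le M^{-1/2}$, the conditional error probability is at most $(1-M^{-1/2})^{-L}\psi_L(Mu)$. For larger $u$ we have $\psi_L(Mu)=1-O(M^{-1/2})$. Therefore
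$$P_L^*(M,\mu)\le\big(1+O(M^{-1/2})\big)\,\pi_L(M,\mu), \tag{11}$$
where the constant depends only on $L$. ∎

*Proof of Theorem 3.* Write $A=A_{1,1}$, $B=B_{1,1}$ and $\omega=\omega_1$. Theorem 2 gives $A\sim B$, and (10) gives $B^-\le(\omega(\delta)+o(1))B$. Also
$$A-B=A^--B^-+\int_0^\infty d_1\,e^{-s}\,ds .$$
Lemma 6(a) therefore implies
$$A^-+\int_0^\infty|d_1|\,e^{-s}\,ds\le(\omega(\delta)+o(1))\,B. \tag{12}$$

Decreasing $\delta$ increases $t(\delta)$. In the ratio $B^{-1}\int_0^\infty|d_1|e^{-s}ds$, this only enlarges the range of thresholds $t-s$ in the numerator. Since $\omega(\delta)\to0$, it follows from (12) that the ratio tends to zero for every fixed $\delta$.

Choose $\delta_0$ with $\omega(\delta_0)<1/2$, and let $\delta\le\delta_0$. Then $B\le2B^+$ for large $n$, so Lemma 6(b) applies. On $s<0$, the integrands of $A_{L,\beta}$ and $B_{L,\beta}$ are at most those of $A$ and $B$. Hence
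$$|A_{L,\beta}-B_{L,\beta}|\le A^-+B^-+o(B)\le(2\omega(\delta)+o(1))\,B .$$

The set $\{s:\lambda_n(s)\ge\delta_0\}$ lies in $[0,\infty)$ and carries at least half of $B$. On this set, $\Phi_L(\lambda_n)/\Phi_1(\lambda_n)$ is bounded below. Thus $B_{L,\beta}\ge c_1B$, with $c_1>0$ depending only on $L$ and $\delta_0$. The ratio $A_{L,\beta}/B_{L,\beta}$ does not depend on $\delta$. Letting $\delta\to0$ shows that it tends to 1.

Finally, for any other sequence of codes, Lemma 6(a) gives
$$A_{L,\beta}\ge(1-o(1))\,B^+_{L,\beta}\ge\big(1-\omega(\delta)/c_1-o(1)\big)\,B_{L,\beta}.$$
So no code does asymptotically better on $T(\mu,\beta)$. ∎

## V. Hidden Markov Noise

Let $q=\infty$. Let $(S_i)$ be a stationary finite Markov chain with strictly positive transition matrix $\mathsf P$. Given the chain, let the $Z_i$ be independent, with positive $C^2$ densities $g_{S_i}$ on the circle. Write $\mu_n$ for the density of $(Z_1,\dots,Z_n)$. Assume that the capacity $\lim n^{-1}\mathbb E\log\mu_n(Z)$ is positive.

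For $\alpha>0$, define
$$\Lambda(\alpha)=\lim_n\frac1n\log\int\mu_n^\alpha\,dm,\qquad r_\alpha=\lim_ne^{-n\Lambda(\alpha)}\int\mu_n^\alpha\,dm,$$
$$R_\alpha=\alpha\Lambda'(\alpha)-\Lambda(\alpha),\qquad D_\alpha=R_\alpha-\Lambda'(\alpha),\qquad V_\alpha=\alpha^2\Lambda''(\alpha).$$
For memoryless noise, $-R_\alpha$, $D_\alpha$ and $V_\alpha$ are the quantities used in [1]: the entropy of the tilted source, its relative entropy with respect to the noise, and its varentropy. The capacity is $R_1$, and the critical rate for list size $L$ is $R_{1/(L+1)}$.

**Theorem 4.** *Fix $L\ge1$. In (a) and (b), let $M=\lceil e^{nR_\alpha}\rceil$ and $\rho=(1-\alpha)/\alpha$.*

*(a) If $1/(L+1)<\alpha<1$, then*
$$P_L^*(M,\mu_n)\ \sim\ \frac{\Gamma(L-\rho)}{\Gamma(L)}\,\mathbb P\{MU>1\}\ \sim\ \frac{\Gamma(L-\rho)}{\rho\,\Gamma(L)}\left(\frac{r_\alpha}{\sqrt{2\pi nV_\alpha}}\right)^{1+\rho}e^{-nD_\alpha}.$$

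*(b) If $1/2<\alpha<1$, then every sequence of codes with $P_1(\mathcal C,\mu_n)\sim P_1^*(M,\mu_n)$ satisfies*
$$\mathbb P\{G_{\mathcal C}>L\mid G_{\mathcal C}>1\}\ \longrightarrow\ \prod_{k=1}^{L-1}\Big(1-\frac\rho k\Big).$$

*(c) Fix $\varepsilon\in(0,1)$ and define $u_n$ by $\mathbb P\{U>u_n\}=\varepsilon$. The largest $M^*$ with $P_L^*(M^*,\mu_n)\le\varepsilon$ satisfies*
$$\log M^*=\log\frac1{u_n}+\sum_{k=1}^{L-1}\frac1k-\gamma+o(1),$$
*where $\gamma$ is Euler's constant.*

Part (b) says that, given an error, the number of wrong guesses converges to the Sibuya distribution with parameter $\rho$. For $L=1$, parts (a) and (c) measure exactly what the sphere-packing bound misses: a factor $\Gamma(1-\rho)$ in error probability, and $\gamma$ nats in code size.

We first verify smoothness and record the sharp asymptotics of the noise guesswork.

**Lemma 7.** *The noise $\mu_n$ is $K$-smooth, with $K$ independent of $n$.*

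*Proof.* Differentiating $\mu_n(z)=\mathbb E\prod_ig_{S_i}(z_i)$ gives
$$\partial_i\partial_j\log\mu_n=\mathbf 1_{i=j}\,\mathbb E\big[(\log g_{S_i})''(z_i)\mid z\big]+\operatorname{Cov}\big((\log g_{S_i})'(z_i),(\log g_{S_j})'(z_j)\mid z\big).$$
Given $z$, the hidden states form a Markov chain. Its transitions have the form $\mathsf P_{jk}b_k/\sum_l\mathsf P_{jl}b_l$, where $b>0$ depends on $z$ and on the time. They are at least $(\min\mathsf P)\,b_k/\sum_lb_l$. By Doeblin's argument, the covariances decay geometrically in $|i-j|$, uniformly in $z$. The Hessian therefore has bounded absolute row sums. ∎

The next lemma rests on a theorem of Xiao, Grama and Liu. Let $\Lambda^*$ be the Legendre transform of $\Lambda$.

**Lemma 8.** *On $(0,\infty)$, the function $\Lambda$ is analytic with $\Lambda''>0$, and $0<r_\alpha<\infty$. If $t_n=n\Lambda'(\alpha)+o(n)$, then*
$$m\{\log\mu_n>t_n\}\sim\frac{r_\alpha\,e^{-n\Lambda^*(t_n/n)}}{\sqrt{2\pi nV_\alpha}}. \tag{13}$$
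*The ratio $F_n(s)=m\{\log\mu_n>t_n-s\}/m\{\log\mu_n>t_n\}$ tends to $e^{\alpha s}$. For each $\eta>0$ there is $C$ such that $F_n(s)\le Ce^{\alpha s+\eta|s|}$ for all $s$ and all large $n$.*

*Proof.* Put $\mathsf H(z)=\operatorname{diag}(g_j(z))\,\mathsf P^{\mathsf T}$ and $\mathsf H_n=\mathsf H(z_n)\cdots\mathsf H(z_1)$. If $\mathsf p$ is the stationary law, then $\mu_n=\mathbf 1^{\mathsf T}\mathsf H_n\mathsf p$. Under $m$, the factors are i.i.d., with entries bounded above and away from zero. Hence all entries of $\mathsf H_n$, and its Perron root, are within a fixed factor of $\mu_n$.

If the Perron root were constant in $z$ for every $n$, the densities $\mu_n$ would be uniformly bounded and the capacity would vanish. So for some $n$ its range contains an interval. This verifies the non-arithmeticity condition of [23].

Put $x=\mathsf p/|\mathsf p|$. The spectral theory in [23] gives the assertions about $\Lambda$. It also gives a finite nonzero measure $\nu$ on the positive part of the unit sphere such that, for Lipschitz $\varphi$,
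$$e^{-n\Lambda(\alpha)}\,\mathbb E_m\Big[\varphi\Big(\frac{\mathsf H_nx}{|\mathsf H_nx|}\Big)|\mathsf H_nx|^\alpha\Big]\to\nu(\varphi).$$
Theorem 2.2 of [23], applied to a half-line, states that for every $t_n=n\Lambda'(\alpha)+o(n)$,
$$\mathbb E_m\Big[\varphi\Big(\frac{\mathsf H_nx}{|\mathsf H_nx|}\Big);\ \log|\mathsf H_nx|\ge t_n\Big]=\big(\nu(\varphi)+o(1)\big)\frac{e^{-n\Lambda^*(t_n/n)}}{\sqrt{2\pi nV_\alpha}} .$$
Now $\log\mu_n-\log|\mathsf H_nx|$ is a Lipschitz function $\chi$ of the direction of $\mathsf H_nx$. A fine partition of unity gives (13), with the constant $\nu(e^{\alpha\chi})=r_\alpha$.

Define $\alpha_n\to\alpha$ by $\Lambda'(\alpha_n)=t_n/n$. For $|s|\le n^{1/4}$, formula (13) and Taylor's theorem give $F_n(s)\sim e^{\alpha_ns}$ uniformly.

Since $\mu_{n+k}(z,z')$ is within a fixed factor of $\mu_n(z)\mu_k(z')$, we have $\int\mu_n^{\alpha_n}dm\le Ce^{n\Lambda(\alpha_n)}$. Markov's inequality then gives $F_n(s)\le C\sqrt n\,e^{\alpha_ns}$. This yields the stated bound for $|s|>n^{1/4}$. ∎

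*Proof of Theorem 4.* (a) In Lemma 5, take
$$t=n\Lambda'(\alpha)+\frac1\alpha\log\frac{r_\alpha}{\sqrt{2\pi nV_\alpha}} .$$
By Lemma 8, $\lambda_n(s)\to e^{\alpha s}$. Also
$$\kappa_1=\frac{e^t}M\sim\left(\frac{r_\alpha}{\sqrt{2\pi nV_\alpha}}\right)^{1+\rho}e^{-nD_\alpha}.$$
Suppose that $0\le g(u)\le\min(1,u^L)$. Since $\alpha<1<(L+1)\alpha$, Lemma 8 justifies dominated convergence in (9), and
$$\frac{\mathbb E\,g(MU)}{\kappa_1}\to\int_0^\infty g(u)\,u^{-1-\rho}\,du .$$
For $g=\psi_L$, integration by parts gives the limit $\Gamma(L-\rho)/(\rho\,\Gamma(L))$. For $g=\mathbf 1_{(1,\infty)}$ the limit is $1/\rho$. For $g=\psi_L\mathbf 1_{(0,\delta)}$ the limit vanishes as $\delta\to0$, so the sequence is $L$-supercritical. It is admissible by Lemma 7, and Theorem 2 applies.

(b) Combine (a) with Theorem 3 at $\beta=1$. The limit is $\Gamma(L-\rho)/(\Gamma(L)\Gamma(1-\rho))$, which equals the stated product.

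(c) Take $t=\sup\{t':m\{\log\mu_n>t'\}\ge u_n\}$. This is an $\varepsilon$-quantile of $\log\mu_n(Z)$. Chernoff's bound and the differentiability of $\Lambda$ at 1 give $t=nR_1+o(n)$. Lemma 8 then gives $u_n\sim m\{\log\mu_n>t\}=e^{-nR_1+o(n)}$.

Fix $x>0$ and let $M=\lfloor x/u_n\rfloor$. Then $\lambda_n(s)\to xe^s$ and $\kappa_1=e^{o(n)}$. By (9),
$$\frac{\pi_L-\varepsilon}{\kappa_1}=\int_{\mathbb R}\Big[\Phi_L(\lambda_n(s))-(\lambda_n(s)-Mu_n)^+\Big]e^{-s}\,ds .$$
The bracket is bounded for $s>0$. For $s<0$ it equals $\Phi_L(\lambda_n(s))\le\lambda_n(s)^2\le Ce^{3s/2}$. Dominated convergence gives the limit
$$x\int_0^\infty\big(\psi_L(u)-\mathbf 1_{u>x}\big)\frac{du}u=x\Big(\log x-\frac{\Gamma'(L)}{\Gamma(L)}\Big).$$

For any codes, $(P_L-\pi_L)/\kappa_1=\int_{\mathbb R} d_L(s)e^{-s}ds$. Here $d_L(s)\ge-\min(L,Ce^{3s/2})$, and Theorem 1(a) gives $\liminf d_L(s)\ge0$. Fatou's lemma yields $P_L^*\ge\pi_L-o(\kappa_1)$. Since $M$ is exponentially large, (11) yields $P_L^*\le\pi_L+o(\kappa_1)$.

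Thus, for large $n$, the difference $P_L^*-\varepsilon$ has the sign of $\log x-\Gamma'(L)/\Gamma(L)$ whenever the latter is nonzero. Deleting the worst codeword shows that $P_L^*$ is nondecreasing in $M$. Hence
$$\log(M^*u_n)\to\frac{\Gamma'(L)}{\Gamma(L)}=\sum_{k=1}^{L-1}\frac1k-\gamma .$$
This completes the proof. ∎

## VI. Concluding Remarks and Future Work

For smooth additive noise above the critical rate, the guesswork of the noise determines the guesswork of every optimal code, constants included. The memory of the noise enters only through the law of $U$.

The results have three limitations.

- **Small alphabets.** Theorem 2 is accurate to within $\delta$ once the alphabet is large enough, but it does not cover a small fixed alphabet, such as that of the Gilbert–Elliott channel. There the perturbation in Lemma 2 is not asymptotically Gaussian, so pairwise correlations no longer control the joint law.
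- **Low rates.** Below the critical rate the lower bound remains valid, but it does not match the upper bound.
- **Block length.** The proof gives no explicit value of $n_0$. A quantitative form of Lemma 4 would be the main step towards a bound usable at moderate lengths.

## References

[1] A. Beirami, R. Calderbank, M. Christiansen, K. Duffy and M. Médard, "A characterization of guesswork on swiftly tilting curves," arXiv:1801.09021.

[2] J. L. Massey, "Guessing and entropy," *Proc. IEEE ISIT*, 1994.

[3] E. Arıkan, "An inequality on guessing and its application to sequential decoding," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[4] M. M. Christiansen and K. R. Duffy, "Guesswork, large deviations, and Shannon entropy," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[5] K. R. Duffy, J. Li and M. Médard, "Capacity-achieving guessing random additive noise decoding," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

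[6] P. Elias, "Coding for two noisy channels," *Third London Symp. Information Theory*, 1955.

[7] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[8] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels," *Inform. Control*, vol. 10, 1967.

[9] Y. Altuğ and A. B. Wagner, "On exact asymptotics of the error probability in channel coding: symmetric channels," arXiv:1908.11419.

[10] J. Honda, "Exact asymptotics for the random coding error probability," *Proc. IEEE ISIT*, 2015.

[11] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[12] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," arXiv:1311.0181.

[13] G. Taricco, "Narrowing the fourth-order gap for the Gaussian channel under a maximal-power constraint," arXiv:2612.29212.

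[14] V. Y. F. Tan and P. Moulin, "Fixed error asymptotics for erasure and list decoding," arXiv:1402.4881.

[15] M. Hayashi and S. Watanabe, "Finite-length analyses for source and channel coding on Markov chains," arXiv:1309.7528.

[16] V. Anantharam and F. Baccelli, "Information-theoretic capacity and error exponents of stationary point processes under random additive displacements," arXiv:1012.4924.

[17] S. Hoehner and G. Kur, "On the optimality of random partial sphere coverings in high dimensions," arXiv:2501.10607.

[18] A. Mulgund, "Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture," arXiv:2607.14087.

[19] T. M. Liggett, "Random invariant measures for Markov chains, and independent particle systems," *Z. Wahrsch. Verw. Gebiete*, vol. 45, 1978.

[20] A. Ruzmaikina and M. Aizenman, "Characterization of invariant measures at the leading edge for competing particle systems," *Ann. Probab.*, vol. 33, 2005.

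[21] M. Biskup and O. Louidor, "Extreme local extrema of two-dimensional discrete Gaussian free field," *Comm. Math. Phys.*, vol. 345, 2016.

[22] D. Slepian, "The one-sided barrier problem for Gaussian noise," *Bell Syst. Tech. J.*, vol. 41, 1962.

[23] H. Xiao, I. Grama and Q. Liu, "Precise large deviation asymptotics for products of random matrices," *Stochastic Process. Appl.*, vol. 130, 2020; arXiv:1907.02456.

[24] P. Diaconis and L. Saloff-Coste, "Logarithmic Sobolev inequalities for finite Markov chains," *Ann. Appl. Probab.*, vol. 6, 1996.

[25] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, vol. 97, 1975.

[26] L. Le Cam, "An approximation theorem for the Poisson binomial distribution," *Pacific J. Math.*, vol. 10, 1960.
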